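\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\F}{\mathbb F}
\newcommand{\step}[2]{\medskip\par(#1) \textit{#2}\par}

\title[Periodic groups of infinite $2$-rank]{A $2$-local characterization of groups of Lie type among periodic groups of infinite $2$-rank}
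\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a periodic group of infinite $2$-rank. Suppose that each finite subgroup of $G$ with a normal $2$-subgroup of large rank lies in a finite simple subgroup of Lie type of bounded Lie rank. We prove that $G$ has a strongly embedded subgroup or is a simple group of Lie type over a locally finite field of characteristic $2$. This answers Shlepkin's Problem 14.101 of the Kourovka Notebook for all groups of infinite $2$-rank, with no restriction on the types or the characteristics of the saturating groups.
\end{abstract}

\maketitle

\section{Introduction}

The finite subgroups of a periodic group usually say little about the group. For instance, every finite subgroup of a free Burnside group of large odd exponent is cyclic. One expects much more rigidity when the finite subgroups lie in simple ones. A group $G$ is \textit{saturated} with a set $\mathfrak X$ of groups if each finite subgroup of $G$ lies in a subgroup of $G$ isomorphic to a member of $\mathfrak X$. In Problem 14.101 of the Kourovka Notebook \cite{KN}, A.~K.~Shlepkin asks whether a periodic group saturated with finite simple groups of Lie type of bounded rank is itself a simple group of Lie type. For locally finite groups, this follows from the classification of the simple periodic linear groups (see \cite{HS}, \cite{Th}). The difficulty is to prove local finiteness.

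The problem has been approached one family at a time; see \cite{LMsurvey} for a survey. Positive answers are known for $L_3(2^m)$ \cite{LM}, for $U_3(2^m)$ \cite{LTF}, for all $L_3(q)$ and $U_3(q)$ together \cite{LS}, and for the groups of Lie rank $1$ \cite{Sh1} (see also \cite{Fi}, \cite{Ly}). There is further work on symplectic groups \cite{LMsp}, \cite{WGLM}, on $L_4(q)$ \cite{GLM}, \cite{Sh2} and on groups of $2$-rank two \cite{LSS}. For saturating groups of odd characteristic and any bounded rank, Li and Lytkina \cite{LL} proved that the $2$-subgroups of $G$ are Chernikov groups.

Here we treat all groups of \textit{infinite $2$-rank}, i.e. those with elementary abelian $2$-subgroups of unbounded order. For these, only a small part of the saturation hypothesis turns out to be needed. Given a positive integer $r$, consider the following property of a group $G$.
\begin{align}
\label{L}\tag{$\mathcal L_r$}
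&\mbox{Each finite $F\le G$ such that $O_2(F)$ has $2$-rank at least $r$ lies in a}\\
&\mbox{finite simple subgroup of $G$ of Lie type and of Lie rank at most $r$.}\nonumber
\end{align}
This asks nothing of subgroups of odd order or, for $r\ge 3$, of dihedral subgroups. A proper subgroup $K$ of a periodic group $X$ is \textit{strongly embedded} if $K$ contains an involution, while $K\cap K^g$ contains none for $g\in X\setminus K$.

\begin{theoremA}\label{A}
Let $G$ be a periodic group of infinite $2$-rank satisfying \eqref{L} for some $r$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is a simple group of Lie type of Lie rank at least $2$ over an infinite locally finite field of characteristic $2$;
\item[(ii)] $G$ has an infinite nilpotent $2$-subgroup whose involutions commute and whose normalizer is strongly embedded in $G$.
\end{enumerate}
\end{theoremA}

Theorem \ref{A} yields the case of infinite $2$-rank of Shlepkin's problem. The saturating set may mix all types and all characteristics, and it may contain sporadic and alternating groups.

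\begin{theoremA}\label{B}
Let $\mathfrak X$ consist of finite simple groups of Lie type of bounded Lie rank and of finitely many further nonabelian finite simple groups. Then each periodic group of infinite $2$-rank saturated with $\mathfrak X$ is a simple group of Lie type over an infinite locally finite field of characteristic $2$.
\end{theoremA}

\begin{corollaryA}\label{C}
Let $G$ be a periodic group saturated with nonabelian finite simple groups. Then $G$ has finite $2$-rank, or every finite group embeds in $G$, or $G$ is a simple group of Lie type over an infinite locally finite field of characteristic $2$.
\end{corollaryA}

We do not treat groups of finite $2$-rank, so Problem 14.101 is not settled in full here. For such groups, \eqref{L} is vacuous when $r$ is large.

Sections \ref{prelim} and \ref{lie} contain the tools. In Section \ref{secU}, we find a maximal locally finite $2$-subgroup $U$ which is determined by one of its finite subgroups. We then study two subgroups $M$ of $G$ in turn: first $N_G(U)$, and later a subgroup $G_0$ of Lie type. Section \ref{critical} shows that a nontrivial $2$-subgroup fixing two cosets of $M$ lies in a \textit{critical} subgroup $D$, for which $N_M(D)/D$ is strongly embedded in $N_G(D)/D$. The central step is taken in Section \ref{normalizers}. There we find a torus whose centralizer in $N_G(D)/D$ acts linearly on the central factors of $D$ and is therefore locally finite. This forces $D$ to be normal in a conjugate of $U$. In Section \ref{secG0}, the first choice of $M$ produces $G_0$, and the second shows that $G=G_0$. The main results are deduced in Section \ref{proofs}.

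Dihedral arguments of the kind used here go back to Brauer, Suzuki, Bender and, for periodic groups, Shunkov. Our notion of density adapts the iterated centralizers of Bryant \cite{Br} and the envelopes of Alt\i nel and Baginski \cite{AB}.

\medskip
\textit{Notation and Terminology.} A \textit{$2'$-group} is a periodic group without involutions. \textit{Linear} always means linear over a field of characteristic $2$. The \textit{Lie rank} is the rank of the $BN$-pair. For a $2$-group $P$, we set $Z_0(P):=1$ and
\[
Z_{k+1}(P)/Z_k(P):=\Omega_1(Z(P/Z_k(P))).
\]
Thus this series has elementary abelian factors. The \textit{$S$-length} of a nilpotent group on which $S$ acts is its composition length as a group with operators.

\section{Preliminaries on periodic groups and linear groups}\label{prelim}

An extension of a locally finite group by a locally finite group is locally finite. Hence, if $F$ is a locally finite subgroup of a periodic group, and if $a,b$ normalize $F$ and $a^2,b^2\in F$, then $\gen{F,a,b}$ is locally finite. We use this, and the basic facts on coprime action, without comment.

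\subsection{Linear groups and strong embedding}

\begin{lemma}[{see \cite{We} for (i)--(iii) and \cite{HS}, \cite{Th} for (iv)}]\label{linear}
\leavevmode
\begin{enumerate}
\item[(i)] A group whose finitely generated subgroups are linear of bounded degree is linear.
\item[(ii)] A periodic linear group is locally finite, and a linear $2'$-group is abelian-by-finite. A linear $2$-group $P$ of degree $d$ satisfies $Z_d(P)=P$.
\item[(iii)] In a linear group, the centralizer of a set is the centralizer of a finite subset of it. The quotient of a linear group by a Zariski closed normal subgroup is linear.
\item[(iv)] An infinite simple periodic linear group is a group of Lie type over a locally finite field of characteristic $2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{semilinear}
Let $\Gamma$ be a periodic group of automorphisms of an elementary abelian $2$-group $W$. Suppose that $W$ has finite $A$-length for some abelian normal $2'$-subgroup $A$ of $\Gamma$. Then $\Gamma$ is locally finite.
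\end{lemma}

\begin{proof}
The subring of $\mathrm{End}(W)$ generated by $A$ is commutative, reduced and Artinian. So it is a product of finitely many locally finite fields, and its automorphism group is abelian-by-finite. The group $\Gamma$ acts on this ring, and the kernel of the action is linear. Now apply Lemma \ref{linear} (ii).
\end{proof}

\begin{lemma}\label{SE}
Let $K$ be strongly embedded in a periodic group $X$.
\begin{enumerate}
\item[(i)] Each involution of $X$ fixes exactly one coset of $K$. The product of two involutions fixing different cosets has odd order, and all involutions of $X$ are conjugate.
\item[(ii)] If $j\in X\setminus K$ is an involution, then the $2'$-group $K\cap K^j$ is transitive on the involutions of $K$.
\item[(iii)] Each subgroup $K_1$ with $K\le K_1<X$ is strongly embedded in $X$.
\item[(iv)] If $K$ is linear and has an infinite $2$-subgroup, then the involutions of $K$ commute.
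\end{enumerate}
\end{lemma}

\begin{proof}
An involution $i$ of $K$ fixes only the coset $K$, and $C_X(i)\le K$. If $j$ is an involution and $ij$ has even order, then $i$ and $j$ centralize a common involution, so $j\in K$. This gives (i).

Let $j\notin K$ and $i,i'\in K$ be involutions. By (i), there is an involution $k$ with $(i^j)^k=i'$. Then $jk\in K$, and $j$ inverts $jk$. This gives (ii).

Let $K<K_1<X$. By (i), the involutions of $K_1$ are conjugate in $K_1$, and so their centralizers in $X$ lie in $K_1$. This gives (iii).

For (iv), let $\Gamma$ be the Zariski closure of $K$, and let $Y:=K\cap K^j$ be as in (ii). By hypothesis, $K\cap\Gamma^\circ$ contains an involution $a$. By Lemma \ref{linear} (ii), the identity component of the closure of $Y$ is a torus. Since $a^K=a^Y$, the class $a^{\Gamma^\circ}$ lies in the closure of finitely many orbits of this torus. In an adjoint simple algebraic group, the dimension of a nontrivial conjugacy class exceeds the rank. So $a$ maps trivially to each adjoint simple quotient of $\Gamma^\circ$. Being unipotent, $a$ lies in the unipotent radical of $\Gamma$. Thus $O_2(K)\ne1$. By (ii), all involutions of $K$ lie in $Z(O_2(K))$.
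\end{proof}

\subsection{Dense subgroups and closures}

For a subgroup $P$ of a group $G$, define subsets of $G$ by $\KK_0(P):=\{1\}$ and
\[
\KK_{k+1}(P):=\{x\in G\mid x^2\in\KK_k(P)\text{ and }[x,p]\in\KK_k(P)\text{ for all }p\in P\}.
\]
These sets shrink as $P$ grows, and $P\cap\KK_k(P)=Z_k(P)$ if $P$ is a $2$-group. The condition $x\in\KK_k(P)$ says that finitely many words $w(x,p_1,\dots,p_k)$, depending only on $k$, are trivial for all $p_1,\dots,p_k\in P$.

We call a subgroup $P$ of a $2$-group $R$ \textit{dense} in $R$ if $R\cap\KK_k(P)=Z_k(R)$ for all $k$.

\begin{lemma}\label{dense}
Let $P\le F\le R\le G$, where $P$ is dense in the $2$-group $R$. Then $F$ is dense in $R$, and $Z_k(F)=F\cap Z_k(R)$ for all $k$. If $F$ is finite, then each element of odd order in the normal closure of $N_R(F)$ in $N_G(F)$ centralizes $F$.
\end{lemma}

\begin{proof}
The first statements follow from $\KK_k(R)\subseteq\KK_k(F)\subseteq\KK_k(P)$. They show that $N_R(F)$ acts trivially on the factors of the characteristic series $(Z_k(F))_k$. So does its normal closure.
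\end{proof}

\begin{lemma}\label{closure}
Let $\Gamma$ be a periodic linear group. One can assign to each $2$-subgroup $E$ of $\Gamma$ a Zariski closed $2$-subgroup $\cl(E)\ge E$ of $\Gamma$ and a natural number $\delta(E)$ such that the following hold.
\begin{enumerate}
\item[(i)] The assignments are monotone and compatible with conjugation in $\Gamma$, and $\delta$ is bounded.
\item[(ii)] For $E\le F$, the conditions $\delta(E)=\delta(F)$, $F\le\cl(E)$ and $\cl(E)=\cl(F)$ are equivalent. Moreover, $\cl(E)=\cl(E_0)$ for some finite $E_0\le E$.
\item[(iii)] $E$ is dense in $\cl(E)$, and $C_\Gamma(E)=C_\Gamma(\cl(E))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\le GL(V)$ and $d:=\dim V$. Let $e$ be large in terms of $d$, and let $\rho$ be the representation of $\Gamma$ on $\bigoplus_{j=0}^eV^{\otimes j}$. Let $\mathcal A(E)$ be the linear span of $\rho(E)$. Set $\delta(E):=\dim\mathcal A(E)$ and $\cl(E):=\{x\in\Gamma\mid\rho(x)\in\mathcal A(E)\}$. As $\mathcal A(E)$ is an algebra and $\Gamma$ is periodic, $\cl(E)$ is a subgroup. Each element of $\mathcal A(E)$ has a single eigenvalue, and $\rho$ has a trivial summand. So $\cl(E)$ is a $2$-group. Now (i), (ii) and the statement on centralizers are clear.

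A polynomial of degree at most $e$ in the matrix entries vanishes on $\cl(E)$ if it vanishes on $E$. The inverse of a $2$-element is a bounded power of it. So, in the equations $w(x,p_1,\dots,p_k)=1$ with $k\le d$, we may extend the range of the $p_i$ from $E$ to $\cl(E)$, one variable at a time. Hence $E$ is dense in $\cl(E)$.
\end{proof}

\section{Auxiliary results on groups of Lie type}\label{lie}

\subsection{Standard facts}

Fix $r$. In this section, $H$ is a finite simple group of Lie type in characteristic $2$ of Lie rank $\ell\le r$. Let $q=q(H)$ be the least order of the center of a root subgroup. We assume throughout that $q$ is large in terms of $r$. There is a number $d=d(r)$ such that $H$ embeds in $GL_d(q)$.

Let $RT$ be a Borel subgroup of $H$, where $R$ is a Sylow $2$-subgroup and $T$ is a Cartan subgroup. Roots are taken in the relative root system, and $\Delta$ is the set of fundamental roots. We write $X_a$ for the root subgroups and set $V_a:=X_a/[X_a,X_a]$. For $J\subseteq\Delta$, let $P_J$ be the corresponding standard parabolic subgroup and $X_J:=\gen{X_\alpha\mid\alpha\in J}$. For $\alpha\in\Delta$, set $P_\alpha:=P_{\{\alpha\}}$, $Q_\alpha:=O_2(P_\alpha)$ and $L_\alpha:=\gen{X_\alpha,X_{-\alpha}}$. When several groups are involved, we write $X_\alpha(H)$, $Q_\alpha(H)$ and so on.

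Let $n$ be a positive integer divisible by all primes up to a sufficiently large bound depending on $r$. If $m$ divides $q-1$ and is coprime to $n$, then
\[
T[m]:=\{t\in T\mid t^m=1\}\cong(\mathbb Z/m)^\ell.
\]
This group acts on $V_a$ by scalars from $\F_q$, through a character which we denote by $a$ and write additively. The fundamental roots form a basis of its character group. We call $m$ \textit{admissible} if, in addition, $m$ divides no positive integer $2^sb+c$ with $s\ge0$ and $0\le b,c\le6$.

\begin{lemma}\label{admissible}
Let $2^f-1$ divide $q-1$, and let $m$ be the largest divisor of $2^f-1$ coprime to $n$. If $f$ is large in terms of $n$, then $m$ is admissible, and the $m$-th roots of unity generate $\F_{2^f}$.
\end{lemma}

\begin{proof}
For an odd prime $p$, the $p$-part of $2^f-1$ divides $(2^{p-1}-1)f$. So $e:=(2^f-1)/m$ is $O(f)$. A positive multiple of $2^f-1$ has at least $f$ nonzero binary digits, while $e(2^sb+c)$ has $O(\log f)$ of them. Finally, $m>2^{f/2}$.
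\end{proof}

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}
\item[(i)] Let $D\ne1$ be a $2$-subgroup of $H$. Some parabolic subgroup $P$ satisfies $D\le O_2(P)$ and $N_H(D)\le P$. If $C$ is $C_H(D)$ or a proper parabolic subgroup, then $C_C(O_2(C))\le O_2(C)$.
\item[(ii)] Any two Sylow $2$-subgroups containing $D$ are joined by a sequence of Sylow $2$-subgroups containing $D$ in which consecutive terms lie in a conjugate $\Pi$ of some $P_\alpha$ and intersect in $O_2(\Pi)$.
\item[(iii)] The $T$-composition factors of $R$ are the $V_a$ and the nontrivial $[X_a,X_a]$, where $X_a$ runs through the positive root subgroups. They are pairwise nonisomorphic, and $T$ acts on each of them by scalars of a finite field. Moreover, $R/[R,R]=\bigoplus_{\alpha\in\Delta}V_\alpha$, and $O_2(P_J)$ is the normal closure of $X_{\Delta\setminus J}$ in $R$.
\item[(iv)] For $S:=C_T(X_J)$, we have $C_R(S)=X_J$ and $[R,S]=O_2(P_J)$. The $S$-length of $O_2(P_J)$ is bounded in terms of $r$. An element of $T$ centralizing $V_\alpha$ centralizes $L_\alpha$.
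\item[(v)] If $S$ is a $2'$-subgroup of a parabolic subgroup $P$, then $C_{O_2(P)}(S)$ is trivial or has order at least $\sqrt q$.
\item[(vi)] Let $p=5$ if $L_\alpha$ is a Suzuki group, and $p=3$ otherwise. For each involution $a\in X_\alpha$, there is exactly one involution $a'\in X_{-\alpha}$ such that $aa'$ has order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the structure of $H$, see \cite[Chapter 2]{GLS}. Part (i) is the Borel--Tits theorem with its usual consequence \cite[3.1.3 and 3.1.4]{GLS}. Part (ii) holds because a type-preserving automorphism of the building which fixes two chambers fixes each minimal gallery between them.

The description of $[R,R]$ is \cite[Lemma 7]{Ho}. The rest of (iii) and (iv) is read off from the action of $T$. Indeed, take $m$ as in Lemma \ref{admissible} with $2^f=q$. Then distinct positive root subgroups have distinct centralizers in $T[m]$, and a root outside the span of $J$ has order $m$ on $C_{T[m]}(X_J)$. The two factors of a nonabelian root subgroup have different orders in the unitary case. In the Suzuki case, they afford $\lambda$ and $\lambda^{1+\theta}$, where $\theta=\sqrt{2q}$, and these are not Galois conjugate.

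For (v), note that the fixed points of a finite $2'$-group on a connected unipotent algebraic group in characteristic $2$ form a connected group. If it is nontrivial and stable under the Steinberg endomorphism defining $H$, it has at least $\sqrt q$ fixed points.

For $p=3$, (vi) is a trace computation in $\gen{Z(X_\alpha),Z(X_{-\alpha})}\cong SL_2(2^k)$. In $Sz(q)$, the elements $y$ of order $5$ are conjugate, and each is inverted by $|C(y)|$ involutions. So there are $|Sz(q)|$ ordered pairs of involutions with product of order $5$, and $q^2$ of them have first entry $a$. Since $X_\alpha$ centralizes $a$ and permutes the other $q^2$ Sylow $2$-subgroups regularly, (vi) follows.
\end{proof}

For $u\in R$, let $\supp(u)$ be the set of $\alpha\in\Delta$ such that $u[R,R]$ has a nonzero component in $V_\alpha$. Call $J\subseteq\Delta$ \textit{independent} if $X_J$ is abelian. In that case $X_J$ is elementary abelian. If $\ell\ge2$, then some nonempty set is independent, but $\Delta$ is not. The involutions of $R$ commute if and only if $\ell=1$.

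\begin{lemma}\label{involutions}
Let $u\in R$.
\begin{enumerate}
\item[(i)] If $u^2=1$, then $\supp(u)$ is independent.
\item[(ii)] Suppose that $\Delta=\{\alpha,\gamma\}$ has two elements, $\gamma\in\supp(u)$ and $u\notin Q_\alpha$. Then the order of $u$ exceeds the exponent of $X_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\supp(u)$ is not independent. Then, in the ambient algebraic group, $u$ has nonzero coordinates $s,t$ at two adjacent simple roots. The coordinate of $u^2$ at their sum is $st$. This proves (i), and also (ii) when $X_\alpha$ and $X_\gamma$ are abelian.

In the remaining cases, $H$ has type ${}^2A_4$ or ${}^2F_4$. If $X_\gamma$ is nonabelian, it has exponent $4$, and $X_\alpha$ is abelian. Then $\supp(u)=\Delta$, so $u$ is regular unipotent in $A_4$ or $F_4$ and has order at least $8$. If $X_\gamma$ is abelian, note that $u\notin Q_\alpha\cup Q_\gamma$. So $u$ lies in just one Sylow $2$-subgroup by Lemma \ref{facts} (ii). But both classes of involutions of $H$ meet $X_\alpha\cup X_\gamma\subseteq Q_\gamma\cup Q_\alpha$ (see \cite[Sections 6 and 18]{AS}). Hence $u$ is not an involution.
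\end{proof}

\subsection{Chains of Borel subgroups}

\begin{lemma}\label{embedding}
Let $\wt H$ have the same Lie type as $H$. Suppose that $RT$ is a subgroup of a Borel subgroup $\wt R\wt T$ of $\wt H$, with $T\le\wt T$. Then each $\wt T$-composition factor of $\wt R$ contains exactly one $T$-composition factor of $R$, and $q(\wt H)$ is a power of $q(H)$. The fundamental roots of $\wt H$ can be labelled by $\Delta$, preserving adjacency and independence, so that $X_\alpha\le\wt X_\alpha$, $V_\alpha\le\wt V_\alpha$ and $Q_\alpha=R\cap\wt Q_\alpha$.
\end{lemma}

\begin{proof}
Each factor of $\wt R$ is homogeneous as a $T$-module. The group $R$ has equally many factors, and they are pairwise nonisomorphic. This gives the first statement. Comparing the fields of scalars on a factor of order $q(\wt H)$ gives the second. It follows that the $T$-length of $R\cap N$ equals the $\wt T$-length of $N$ for each $\wt T$-invariant normal subgroup $N$ of $\wt R$. Thus $R\cap[\wt R,\wt R]=[R,R]$, and $V_\alpha\le\wt V_\alpha$ for a unique labelling.

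Let $S:=C_T(X_\alpha)$. Then $C_{\wt R}(S)$ has the same length as $C_R(S)=X_\alpha$. It contains $\wt X_\alpha$, because $S$ centralizes $\wt V_\alpha$. Summing the lengths over $\alpha$, we see that $C_{\wt R}(S)=\wt X_\alpha$ for all $\alpha$. So $X_\alpha\le\wt X_\alpha$, and one is abelian if and only if the other is. Hence $Q_\alpha\le R\cap\wt Q_\alpha$, with equality by length. Finally, roots which are nonadjacent for $\wt H$ are nonadjacent for $H$, and the two diagrams have equally many adjacent pairs.
\end{proof}

A \textit{Borel chain} is a sequence $H_1,H_2,\dots$ of groups as above, all of one Lie type and with $q(H_i)\to\infty$, together with Borel subgroups $R_1T_1\le R_2T_2\le\cdots$ such that $T_1\le T_2\le\cdots$. The $H_i$ themselves need not be nested. We label the fundamental roots as in Lemma \ref{embedding}, and we write $\wh R$, $\wh T$, $\wh X_\alpha$, $\wh V_\alpha$, $\wh Q_\alpha$ for the unions. Then $\wh V:=\wh R/[\wh R,\wh R]=\bigoplus_{\alpha\in\Delta}\wh V_\alpha$.

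\begin{lemma}\label{radicals}
Consider a Borel chain with $\ell\ge2$. Let $m$ be admissible for $H_1$, and let $A:=T_1[m]$. Suppose that $\wh R$ is normal in a nilpotent $2$-group $N$ and that the action of $A$ extends to $N$. Then $N$ normalizes $\wh Q_\alpha$ for each $\alpha\in\Delta$.
\end{lemma}

\begin{proof}
The group $N$ is generated by the subgroups $C_N(S)$ with $A/S$ cyclic. Assume that $N$ does not normalize $\wh Q_\alpha$. By Lemma \ref{facts} (iii), there are such a subgroup $S$, an element $x\in C_N(S)$, a fundamental root $\gamma\ne\alpha$ and an element $v\in\wh X_\gamma\setminus[\wh X_\gamma,\wh X_\gamma]$ with $v^x\notin\wh Q_\alpha$.

We compute in a group $H_k$ containing the finitely many elements of $\wh R$ named below, and we use the roots of $H_k$. By Lemma \ref{embedding}, its fundamental roots again form a basis of the character group of $A$.

\step{1}{If $\beta\in\Delta$ and $u\in\wh X_\beta\setminus[\wh X_\beta,\wh X_\beta]$, then $\beta\in\supp(u^x)$.}

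The group $N$ acts trivially on the factors of a finite $A$-invariant series of $\wh V$. The $\wh V_\beta$ are the homogeneous components of $\wh V$ for $A$. So each term of the series is the sum of its intersections with them, and (1) follows.

\step{2}{$\alpha$ and $\gamma$ are not adjacent.}

Otherwise, the image of $v^x$ in $R_k/O_2(P_{\{\alpha,\gamma\}})$ contradicts Lemma \ref{involutions} (ii), applied to the simple section of $P_{\{\alpha,\gamma\}}$.

\medskip
Choose $\beta\in\Delta$ adjacent to $\alpha$, and choose $u$ as in (1). By (2), $\ell\ge3$. So the root system has no component of type $G_2$, and there are no Suzuki root subgroups.

\step{3}{$S=\ker(\alpha-2^s\gamma)$ for some $s\ge0$. Moreover, $v^x\in X_\alpha\times X_\gamma$ and $u^x\in X_\beta$.}

Conjugation by $x$ induces a nontrivial $S$-homomorphism $\wh X_\gamma\to\wh R/\wh Q_\alpha$. So $\alpha=2^s\gamma$ on $S$ for some $s$. Since $|A:S|\le m$, the first statement follows. Now $v^x$ centralizes $S\cap\ker\gamma=\ker\alpha\cap\ker\gamma$, whence $v^x\in X_\alpha\times X_\gamma$. Similarly, $u^x$ centralizes $S\cap\ker\beta$. If a positive root $\sum_\delta c_\delta\delta$ is trivial on this group, then $c_\delta=0$ for $\delta\ne\alpha,\beta,\gamma$, and $m$ divides $2^sc_\alpha+c_\gamma$. Since $m$ is admissible, $c_\alpha=c_\gamma=0$. Thus $u^x\in X_\beta$.

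\step{4}{Conclusion.}

Let $w$ be the product of the reflections in $\alpha$ and $\gamma$. Write $b:=w(\beta)=\beta+c\alpha+e\gamma$, where $1\le c\le2$ and $0\le e\le2$. Let $W$ be the quotient of $O_2(P_{\{\alpha,\gamma\}})$ which is the sum of the $V_a$ with $a\in\beta+\mathbb Z\alpha+\mathbb Z\gamma$. It is a module for $L_\alpha L_\gamma T_k$.

Both components of $v^x$ are nontrivial. So $v^x\in X^-T_kwX^-$, where $X^-:=X_{-\alpha}X_{-\gamma}$. The group $X^-$ centralizes $X_\beta$, and it changes an element of $V_b$ only by terms belonging to lower roots. Hence the conjugate of $u^x$ by $v^x$ has a nonzero component in $V_b\le W$.

This conjugate lies in $\gen{\wh X_\beta,\wh X_\gamma}^x$, which is $S$-isomorphic to $\gen{\wh X_\beta,\wh X_\gamma}$. So $b=2^t(j\beta+l\gamma)$ on $S$, for some $t$ and some positive root $j\beta+l\gamma$. By (3), this means
\[
2^tj\equiv1\quad\text{and}\quad2^tl\equiv2^sc+e\pmod m.
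\]
Thus $j\in\{1,2\}$, and $m$ divides $2^sjc+(je-l)$. The reflection in $\gamma$ maps $j\beta+l\gamma$ to the positive root $j\beta+(je-l)\gamma$, so $0\le je-l\le4$. This contradicts the admissibility of $m$.
\end{proof}

\section{The subgroup $U$}\label{secU}

The following hypothesis is in force until the end of Section \ref{secG0}.

\begin{hypothesis}\label{hyp}
$G$ is a periodic group of infinite $2$-rank satisfying \eqref{L}.
\end{hypothesis}

Choose $r_1\ge r$ such that each finite simple group of Lie type of Lie rank at most $r$ and of $2$-rank at least $r_1$ has characteristic $2$ and is defined over a field as large as Section \ref{lie} requires. Call a $2$-group \textit{large} if its $2$-rank is at least $r_1$. Let $\HH$ be the set of subgroups of $G$ which are simple groups of this kind. A finite subgroup of $G$ with a large normal $2$-subgroup lies in a member of $\HH$. By Lemma \ref{linear} (i), a locally finite subgroup with a large normal $2$-subgroup is linear.

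\begin{lemma}\label{P0}
There is a large finite $2$-subgroup $P_0$ of $G$ which is dense in each finite $2$-subgroup containing it. If $P_0\le H\in\HH$, then $P_0$ lies in a unique Sylow $2$-subgroup of $H$.
\end{lemma}

\begin{proof}
If there is no such subgroup, then there are large finite $2$-subgroups $E_1<E_2<\cdots$ with $E_j$ not dense in $E_{j+1}$. Their union $E$ is linear. So the descending chains of closed sets $E\cap\KK_k(E_j)$, $k\le d$, become stationary. This is a contradiction.

If $P_0$ lies in two Sylow $2$-subgroups of $H$, then we may assume that $P_0\le Q_\alpha$ by Lemma \ref{facts} (ii). By Lemma \ref{dense}, the elements of odd order of $L_\alpha$ centralize $Q_\alpha$. This contradicts Lemma \ref{facts} (i).
\end{proof}

\begin{proposition}\label{U}
The union $U$ of the finite $2$-subgroups of $G$ containing $P_0$ is an infinite nilpotent $2$-subgroup of $G$.
\end{proposition}

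\begin{proof}
Set $U_k:=U\cap\KK_k(P_0)$, so that $U_d=U$. We show by induction on $k$ that $\gen{P,x}$ is a finite $2$-group whenever $P\ge P_0$ is a finite $2$-group and $x\in U_k$. Assume this for some $k$. Since $U_k\cap P=Z_k(P)$ for each such $P$, the set $U_k$ is then a locally finite subgroup normalized by each such $P$.

Let $x\in U_{k+1}$, and take a chain $P_0<P_1<\dots<P_s=P$ with indices $2$. Suppose that $\gen{P_j,x}$ is a finite $2$-group, as is the case for $j=0$. Then $x\in Z_{k+1}(\gen{P_j,x})$. So $x$ normalizes $F:=P_jU_k$, and $x^2\in F$. As $P_{j+1}$ also normalizes $F$, the group $\gen{P_{j+1},x}$ is finite. Its intersection with $F$ is a large normal $2$-subgroup, so it lies in a member of $\HH$. By Lemma \ref{P0}, it is a $2$-group. This completes the induction. Thus $U$ is a locally finite $2$-group, and it is nilpotent by Lemma \ref{linear}.

Assume that $U$ is finite. We follow Shunkov's conjugacy argument. Since $G$ has infinite $2$-rank, some finite $2$-subgroup $E$ has no conjugate in $U$. Choose $E$ with $I:=E\cap U$ of maximal order. Then $I<U$ and $I<E$. Take $a\in N_U(I)\setminus I$ and $b\in N_E(I)\setminus I$ with $a^2,b^2\in I$. After conjugating $E$ and $b$ by an element of $\gen{I,a,b}$, we may assume that $\gen{I,a,b}$ is a $2$-group. By the choice of $E$, we have $\gen{I,a,b}^g\le U$ for some $g$. But then $|E^g\cap U|>|I|$, a contradiction.
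\end{proof}

Set $B:=N_G(U)$. Each locally finite $2$-subgroup containing $P_0$ lies in $U$. Hence each $2$-subgroup of $B$ lies in $U$, and $U$ is the only conjugate of $U$ containing $P_0$. If $P_0\le H\in\HH$, then $U\cap H$ is a Sylow $2$-subgroup and $B\cap H$ is a Borel subgroup of $H$. In particular, $B\ne G$, and the finite subgroups of $B/U$ are abelian of odd order.

\section{Critical subgroups}\label{critical}

\begin{hypothesis}\label{hypM}
Either $M=B$, or $M$ is a subgroup containing $B$ which is the union of an ascending sequence of members of $\HH$.
\end{hypothesis}

We assume Hypothesis \ref{hypM} in this section. Closures are formed in the linear group $M$ if $M$ is locally finite, and in $U$ otherwise. We have $\cl(U)=U$. By Sylow's theorem and Lemma \ref{closure} (ii), each $2$-subgroup of $M$ lies in an $M$-conjugate of $U$.

Let $G$ act on the right cosets of $M$, which we call \textit{points}, and let $o$ be the point $M$. A locally finite $2$-subgroup of $G$ is \textit{loose} if it fixes at least two points. It is \textit{rigid} if it has a finite subgroup fixing exactly one point. By the normalizer condition in finite $2$-groups, a rigid subgroup $E$ fixes exactly one point. That point is also fixed by $N_G(E)$ and by each locally finite $2$-subgroup containing $E$. A finite $2$-subgroup of $M$ is loose or rigid. The group $P_0$ is rigid, since $P_0\le M^g$ implies $P_0\le U^{hg}$ for some $h\in M$, whence $hg\in B$.

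\begin{definition}\label{defcrit}
A large finite loose $2$-subgroup $D_0$ of $M$ is \textit{extremal} if each $2$-subgroup of $M$ which contains $D_0$ is rigid or lies in $\cl(D_0)$. A nontrivial $2$-subgroup $D$ of $M$ is \textit{critical} if
\begin{enumerate}
\item[(i)] $N_G(D)\not\le M$;
\item[(ii)] each $2$-subgroup of $M$ properly containing $D$ is rigid;
\item[(iii)] $D$ is finite or is the closure of an extremal subgroup.
\end{enumerate}
\end{definition}

A critical subgroup $D$ is loose, so it is properly contained in an $M$-conjugate of $U$. By (i) and (ii), $N_M(D)/D$ is therefore strongly embedded in $N_G(D)/D$.

In the next three lemmas, $D_0$ is extremal, $D:=\cl(D_0)$ and $Z_k:=Z_k(D)$.

\begin{lemma}\label{normalize}
Let $D_0\le F\le D$. Suppose that there is some $a\in N_M(F)$ such that $a^2\in F$ and $\gen{F,a}$ is rigid. Then each $g\in N_G(F)\setminus M$ normalizes $D$.
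\end{lemma}

\begin{proof}
We show by induction on $k$ that all such $g$ normalize $Z_k$. Assume this for some $k$, and set $b:=a^g$ and $\omega:=o^g$. Since $a$ normalizes $\cl(F)=D$, the group $FZ_k$ is normalized by $a$, $g$ and $b$. We claim that each $x\in Z_{k+1}$ fixes $\omega$.

The element $x$ normalizes $FZ_k$, and $x^2\in FZ_k$. So $\gen{FZ_k,x,b}$ is locally finite. Take a finite subgroup $J$ of it containing $x$, $b$, $D_0$, $D_0^g$ and a finite rigid subgroup of $\gen{F,b}$. Set $E:=J\cap FZ_k$. Then $E\gen b$ is rigid and fixes $\omega$. If $J$ is a $2$-group, the claim follows.

Otherwise, $J/E$ is a dihedral group which is not a $2$-group. So the normal closure of $E\gen x$ in $J$ contains an element $y\ne1$ of odd order. By Lemma \ref{dense}, $y$ centralizes $E$. Let $J\le H\in\HH$ and $W:=O_2(C_H(E))$. Then $J$ normalizes $W$, and the $2$-group $EW\gen b$ fixes $\omega$. If $EW$ is rigid, then $J$ fixes $\omega$, as claimed.

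Assume that $EW$ is not rigid. As $D_0^g\le EW\le M^g$, we have $W\le D^g$, and so $W\le Z(D^g)$ by Lemma \ref{closure} (iii). Some $J$-conjugate $x'$ of $x$ lies in a Sylow $2$-subgroup of $J$ containing $b$, and then $x'\in M^g$. If $x'\in D^g$, then $x'$ centralizes $W$. If $x'\notin D^g$, then $E\gen{x'}$ is rigid, and so is $E\gen x$. In that case the $2$-group $EW\gen x$ lies in $M$, whence $W\le Z(D)$ and $x$ centralizes $W$. In both cases, the normal subgroup $C_J(W)$ of $J$ contains $E\gen x$ and hence $y$. This contradicts Lemma \ref{facts} (i), and the claim is proved.

So $FZ_{k+1}$ is a loose subgroup of $M^g$ containing $D_0^g$, and it lies in $D^g$. As $F$ is dense in $D^g$, we get $Z_{k+1}\subseteq D^g\cap\KK_{k+1}(F)=Z_{k+1}^g$. The same holds for $g^{-1}$, so $g$ normalizes $Z_{k+1}$.
\end{proof}

\begin{lemma}\label{iscritical}
$D$ is critical.
\end{lemma}

\begin{proof}
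Only Definition \ref{defcrit} (i) needs proof. Assume that $N_G(D)\le M$. Join $D_0$ to a finite rigid subgroup of $M$ by a chain of $2$-subgroups with indices $2$. Let $F$ be the last loose term, and let $\gen{F,a}$ be the next one. Then $F\le D$, and $a$ normalizes $D$. Applying Lemma \ref{normalize} to $FZ_k$, we get $N_G(FZ_k)\le M$ for all $k$.

Let $\omega\ne o$ be a point fixed by $F$, and let $E$ be the stabilizer of $\omega$ in $D$. Being loose, $E$ is properly contained in a conjugate of $U$ fixing $\omega$. Take an element $g\notin E$ of this conjugate which normalizes $E$. Then $g\notin M$, since otherwise $\gen{E,g}$ would be a loose subgroup of $M$ and hence lie in $D$.

Suppose that $g$ normalizes $Z_k$. Then $[Z_{k+1}^g,E]\le Z_k$, so $Z_{k+1}^g\le N_G(FZ_k)\le M$. Thus $EZ_{k+1}^g$ fixes $o$ and $o^g$, and it lies in $D$. By density, $Z_{k+1}^g\le Z_{k+1}$, and equality holds since $g$ has finite order. By induction, $g$ normalizes $D$. This contradicts our assumption.
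\end{proof}

\begin{lemma}\label{parabolic}
Let $J$ be a finite subgroup of $N_G(D)$ with $J\not\le M$ which contains $D_0$ and a $2$-element $a\in M\setminus D$. Then $J$ lies in some $H\in\HH$. Any such $H$ has Lie rank at least $2$ and has a Borel subgroup $RT$ and a fundamental root $\alpha$ such that
\[
D\cap H=Q_\alpha,\qquad J\le P_\alpha\le N_G(D),\qquad P_\alpha\cap M=RT.
\]
\end{lemma}

\begin{proof}
The group $J\cap D$ is large, so $H$ exists. Set $Q:=D\cap H$. Then $Q\gen a$ is rigid. So the Sylow $2$-subgroups of $H$ are rigid, and one containing $Q\gen a$ lies in $M$. Its conjugate under an element of $J\setminus M$ contains $Q$ and does not lie in $M$. By Lemma \ref{facts} (ii), we can choose $R\le M$ and $\alpha$ such that $Q\le Q_\alpha$ and $P_\alpha\not\le M$. Then $Q_\alpha$ is loose, so $Q_\alpha=Q$. Thus $\ell\ge2$ and $J\le N_H(Q)=P_\alpha$.

Since $R$ is rigid and $RT$ is maximal in $P_\alpha$, we have $P_\alpha\cap M=RT$. Each subgroup of $R$ properly containing $Q$ is rigid. So Lemma \ref{normalize} shows that $P_\alpha\setminus M$, and hence $P_\alpha$, normalizes $D$.
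\end{proof}

Subgroups $J$ as in Lemma \ref{parabolic} exist. Indeed, let $aD$ be an involution of $N_M(D)/D$, let $g\in N_G(D)\setminus M$, and take $J:=\gen{D_0,a,a^g}$.

\begin{proposition}\label{exist}
Each nontrivial finite loose $2$-subgroup $E$ of $M$ lies in a critical subgroup. In particular, if $M\ne G$ and there are no critical subgroups, then $M$ is strongly embedded in $G$.
\end{proposition}

\begin{proof}
Consider the finite loose $2$-subgroups of $M$ containing $E$. If one of them is large, choose a large one $D_0$ with $\delta(D_0)$ maximal. Then $D_0$ is extremal by Lemma \ref{closure}, and Lemma \ref{iscritical} applies.

Otherwise, these subgroups have bounded $2$-rank and bounded exponent, hence bounded order. Let $D$ be a maximal one, fixing a point $\omega\ne o$. As in the proof of Lemma \ref{iscritical}, some $2$-element $g\notin D$ normalizes $D$ and fixes $\omega$. By maximality, $g\notin M$. So $D$ is critical.
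\end{proof}

\begin{proposition}\label{rankone}
If the involutions of $U$ commute, then $B$ is strongly embedded in $G$.
\end{proposition}

\begin{proof}
Take $M=B$, and assume that $D$ is critical. Each member of $\HH$ with a Sylow $2$-subgroup in $U$ has Lie rank $1$. So $D$ is finite by Lemma \ref{parabolic}. The elements of $U$ of order at most $2$ form an infinite subgroup $Z$.

Let $b\in B$, and let $z,z'\in Z$ be involutions. Then $\gen{P_0,b,z,z'}$ lies in a Borel subgroup of some $H\in\HH$, and $b$ acts on $Z\cap H$ as a scalar. So $b$ centralizes $Z$ if it centralizes one involution. Since $D\cap Z$ is finite and nontrivial, $N_B(D)$ induces a finite group on $Z$. Hence it is not transitive on the involutions of the infinite group $ZD/D$. This contradicts Lemma \ref{SE} (ii). Now apply Proposition \ref{exist}.
\end{proof}

\section{The normalizers of critical subgroups}\label{normalizers}

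In this section and the next, we also assume the following.

\begin{hypothesis}\label{hyp2}
$G$ is countable, and $P_0$ contains two noncommuting involutions.
\end{hypothesis}

\subsection{The structure of $B$}

\begin{proposition}\label{Blf}
$B/U$ is abelian. There is a Borel chain $(H_j)$ in $\HH$, of Lie rank at least $2$, with $P_0\le H_1$, $U=\wh R$ and $B=\wh R\wh T$.
\end{proposition}

\begin{proof}
Enumerate $U$. Choose $H_1\in\HH$ containing $P_0$, and then $H_{j+1}\in\HH$ containing $B\cap H_j$ and the $j$-th element of $U$. After passing to a subsequence and choosing nested Cartan subgroups, we have a Borel chain with $\wh R=U$ and $\ell\ge2$. It suffices to prove that $B/U$ is locally finite. Indeed, it is then abelian, and we can repeat the construction with an enumeration of $B$.

An element of odd order of $B$ which centralizes $U$ is trivial by Lemma \ref{facts} (i). So $B/U$ acts faithfully on $\wh V$. For $J\subseteq\Delta$, set $\wh V_J:=\bigoplus_{\alpha\in J}\wh V_\alpha$. Let $\mathcal I$ be the image of $\{u\in U\mid u^2=1\}$ in $\wh V$. By Lemma \ref{involutions} (i), $\mathcal I$ is the union of the $\wh V_J$ with $J$ independent. If a subgroup of $\wh V$ projects nontrivially to $\wh V_\alpha$ and $\wh V_\beta$, then so does one of its elements. Hence the maximal subgroups contained in $\mathcal I$ are the $\wh V_J$ with $J$ maximal independent. Fix such a $J$. Then $\emptyset\ne J\ne\Delta$, and the stabilizer $\Gamma$ of $\wh V_J$ has finite index in $B/U$.

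Set $K_1:=C_\Gamma(\wh V_J)$ and $K_2:=C_\Gamma(\wh V/\wh V_J)$. These are normal in $\Gamma$. Their intersection is a $2$-group and hence trivial, so they commute. Let $S_i$ be the preimage of $K_i$ in $\wh T$, and let $N_i:=[U,S_i]$. By Lemmas \ref{facts} and \ref{embedding},
\[
N_1=\bigcup_jO_2(P_J(H_j)),\qquad N_2=\bigcup_jO_2(P_{\Delta\setminus J}(H_j)).
\]
Moreover, $N_i$ has finite $S_i$-length, and $C_U(N_i)\le N_i$.

The preimage of $K_1$ in $B$ normalizes $US_2$ and hence $N_2$. So $K_1\times S_2$ acts on
\[
W:=\bigoplus_k(N_2\cap Z_{k+1}(U))/(N_2\cap Z_k(U)).
\]
Let $t$ be an element of odd order in this preimage which acts trivially on $W$. Then $t$ centralizes $N_2$, so $[U,t]\le C_U(N_2)\le N_2$. Hence $t$ centralizes $U$, and $t=1$. Thus $K_1$ is faithful on $W$. By Lemma \ref{semilinear}, $K_1$ is locally finite and therefore abelian. The same holds for $K_2$. So $K_1K_2$ is an abelian normal subgroup of $\Gamma$, and $\wh V$ has finite $K_1K_2$-length. By Lemma \ref{semilinear} again, $\Gamma$ is locally finite.
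\end{proof}

\subsection{The main proposition}

Fix $(H_j)$ as in Proposition \ref{Blf}, and set $\F:=\bigcup_j\F_{q(H_j)}$. In this subsection, either $M=B$, or the $H_j$ are nested and $M=\bigcup_jH_j$. In both cases $M$ is linear, and Hypothesis \ref{hypM} holds.

\begin{lemma}\label{infinite}
Each critical subgroup is infinite.
\end{lemma}

\begin{proof}
Assume that $D$ is finite and critical, and set $\ov M:=N_M(D)/D$. By density, $Z_1(U)=\bigcup_jZ_1(U\cap H_j)$ is infinite. So $\ov M$ has infinitely many involutions. By Lemma \ref{SE} (ii), they are permuted transitively by a $2'$-subgroup $Y$. Since $D$ is finite, Lemma \ref{linear} gives an abelian $2'$-subgroup $S\le C_M(D)$ whose image is normal and of finite index in $Y$. Choose a finite $S_0\le S$ with $C_M(S_0)=C_M(S)$.

For large $j$, there is a parabolic subgroup $P\le M$ of $H_j$ with $D\le O_2(P)$ and $S_0\le P$. By Lemma \ref{facts} (v), $C_{O_2(P)}(S_0)$ properly contains $D$ if $j$ is large enough. So $S$ centralizes an involution of $\ov M$. The $Y$-orbit of this involution is finite, a contradiction.
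\end{proof}

\begin{proposition}\label{main}
Let $D$ be a critical subgroup, $X:=N_G(D)/D$ and $\ov M:=N_M(D)/D$.
\begin{enumerate}
\item[(i)] The involutions of $\ov M$ commute.
\item[(ii)] There are an $M$-conjugate $U^*$ of $U$ and an abelian $2'$-subgroup $S$ of $N_M(U^*)$ such that $D=[U^*,S]<U^*$ and such that $C_X(S)$ is a linear group with noncommuting involutions.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{infinite}, $D$ is infinite, and $D=\cl(D_0)$ with $D_0$ extremal. The group $\ov M$ is linear by Lemma \ref{linear} (iii). Fix $J_0=\gen{D_0,a,w}$, where $w:=a^g$, as described after Lemma \ref{parabolic}. Let $\mathcal P$ be the set of all parabolic subgroups $P_\alpha$ which that lemma yields from the members of $\HH$ containing $J_0$. Each finite subgroup of $N_G(D)$ containing $J_0$ lies in a member of $\mathcal P$.

Call a subgroup of $N_G(D)$ a \textit{tower} if it contains $D$ and is the union of an ascending sequence in $\mathcal P$. Towers exist, because a member of $\mathcal P$ and an element of $D$ generate a finite group. As $G$ is countable, the union of a chain of towers is a tower. So there is a maximal tower $\Pi=\bigcup_i\Pi_i$.

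Let $\Pi_i$ be parabolic in $E_i\in\HH$, and write $\Pi_i\cap M=R_iT_i$. The intersection $\Pi_i\cap M\cap M^w$ of two Borel subgroups of $\Pi_i$ is the product of $O_2(\Pi_i)$ and a Cartan subgroup. So we can choose $T_1\le T_2\le\cdots$ inside $M\cap M^w$. Since $D$ is infinite, we may assume that $(E_i)$ is a Borel chain. For the rest of this proof, hats refer to this chain. By Lemma \ref{embedding}, there is one root $\alpha$ with $\Pi_i=P_\alpha(E_i)$ for all $i$, and $D=\wh Q_\alpha$.

The $2$-subgroup $\wh R/D$ of $\ov M$ is infinite. So (i) follows from Lemma \ref{SE} (iv). Let $Z$ be the elementary abelian group generated by the involutions of $\ov M$. Let $Y:=\ov M\cap\ov M^w$, and let $Y_0$ be an abelian normal subgroup of finite index in $Y$. We identify each $T_i$ with its image in $Y$.

\step{1}{An element $t\in Y_0$ which centralizes an involution $z\in Z$ centralizes $Z$.}

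By Lemma \ref{SE} (ii), $Y_0$ has finitely many orbits on $Z$. So $Z$ has an irreducible $Y_0$-submodule. By the transitivity of $Y$, each involution of $Z$ generates an irreducible $Y_0$-submodule, on which $t$ acts trivially or without fixed points. Assume that $1\ne z'\in[Z,t]$. Averaging over $\gen t$ shows that the submodule generated by $zz'$ contains $z$ and $z'$. This is a contradiction.

\medskip
We now define $S$. By Lemma \ref{admissible}, $T_i$ has, for large $i$, an element whose order $e$ is such that the $e$-th roots of unity generate $\F_{q(E_i)}$. This element lies in some $H_j$, which embeds in $GL_d(\F)$. So the degree of $\F_{q(E_i)}$ over
\[
\F_{2^{f_i}}:=\F_{q(E_i)}\cap\F
\]
is at most $d!$. In particular, $f_i\to\infty$. Take the integer $n$ of Section \ref{lie} to be divisible by $|Y:Y_0|$. Let $m_i$ be the largest divisor of $2^{f_i}-1$ coprime to $n$. Omitting finitely many terms, we may assume that Lemma \ref{admissible} applies to all $m_i$. Set
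\[
A_i:=T_i[m_i]\le Y_0,\qquad S_i:=\ker(\alpha|_{A_i}),\qquad S:=\bigcup_iS_i.
\]
The $A_i$ and the $S_i$ are nested by Lemma \ref{embedding}. The group $S_i$ centralizes $L_\alpha(E_i)T_i$, so $\Pi/D\le K:=C_X(S)$. On each $T_i$-composition factor of $Q_\alpha(E_i)$, the group $S_i$ induces a group of scalars of order $m_i$. These scalars generate $\F_{2^{f_i}}$. So the $S_i$-length of $Q_\alpha(E_i)$ is bounded independently of $i$. It follows that $D=[\wh R,S]$ and that $D$ has finite $S$-length.

\step{2}{$S_i$ centralizes each $A_i$-invariant $2$-subgroup $N$ of $\ov M$.}

The group $N$ is generated by the subgroups $C_N(C)$ with $A_i/C$ cyclic. If $C_N(C)\ne1$, then $C$ centralizes $Z(X_\alpha(E_i))$ by (1), so $C\le S_i$. Since $|A_i:C|\le m_i=|A_i:S_i|$, we get $C=S_i$.

\step{3}{$K$ is locally finite.}

Let $X_0$ be the kernel of the action of $X$ on $\bigoplus_kZ_{k+1}(D)/Z_k(D)$. By Lemma \ref{semilinear}, $KX_0/X_0$ is locally finite. If $X_0$ contained an involution, it would contain $aD$ and $wD$ by Lemma \ref{SE} (i). Then a nontrivial element of odd order of $\Pi_1$ would centralize $D\ge O_2(\Pi_1)$, contrary to Lemma \ref{facts} (i). So $X_0$ is a $2'$-group.

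Let $z\ne z'$ be involutions of $Z$, and let $y\in X_0$. Modulo $X_0$, the element $z(z')^y$ is an involution. So it has even order, and Lemma \ref{SE} (i) gives $y\in\ov M$. Thus $X_0\le\ov M$ is locally finite, and (3) follows.

\step{4}{$K=\Pi/D$.}

Let $\wt K$ be the preimage of $K$ in $N_G(D)$. Choose $i$ with $C_{\ov M}(S_i)=C_{\ov M}(S)$. By (3), any finite subset of $\wt K$ lies, together with $\Pi_i$, in some $P\in\mathcal P$. The Borel subgroup $P\cap M$ is the product of an $A_i$-invariant $2$-group and an abelian group containing $T_i$. By (2), its image in $\ov M$ centralizes $S_i$ and hence $S$. Therefore $P=\gen{P\cap M,w}\le\wt K$. So $\wt K$ is a tower, and $\wt K=\Pi$ by maximality.

\step{5}{$\wh R$ lies in an $A_1$-invariant $M$-conjugate $U^*$ of $U$.}

This is clear if $M=B$. Otherwise, choose $j$ such that $A_1\le H_j$, $\wh R\le\cl(\wh R\cap H_j)$ and $m_1$ divides $q(H_j)-1$. By Lemma \ref{facts} (i), there is a parabolic subgroup $P$ of $H_j$ with $\wh R\cap H_j\le O_2(P)$ and $A_1\le P$. Modulo $q(H_j)-1$, the index of a Borel subgroup in $P$ is congruent to the order of the Weyl group of $P$. So it is coprime to $m_1$. Hence a Cartan subgroup contains an abelian Hall $\pi$-subgroup of $P$, where $\pi$ is the set of prime divisors of $m_1$. By Wielandt's theorem \cite{Wi}, each $\pi$-subgroup of $P$ lies in a conjugate of it.

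So $A_1$ normalizes a Sylow $2$-subgroup of $H_j$ containing $\wh R\cap H_j$. This Sylow subgroup contains an $H_j$-conjugate of $P_0$, so it lies in a unique conjugate $U^*$ of $U$. Then $U^*$ is an $A_1$-invariant $M$-conjugate of $U$, and $\wh R\le\cl(U^*)=U^*$.

\step{6}{Conclusion.}

By Lemma \ref{radicals}, $N:=N_{U^*}(\wh R)$ normalizes $D$. Fix $i$ as in (4). The argument for (5) applies equally to $A_i$, so we may take $U^*$ to be $A_i$-invariant. Then (2) and (4) give $N\le\Pi\cap M=\wh R\wh T$. Thus $N=\wh R$, and $\wh R=U^*$ since $U^*$ is nilpotent. So $D=[U^*,S]<U^*$.

Finally, each finite subgroup of $K=\Pi/D$ embeds in a Levi subgroup of some $E_k$. So $K$ is linear. It contains the noncommuting involutions $aD$ and $wD$.
\end{proof}

\section{The subgroup $G_0$}\label{secG0}

In this section, hats refer to the chain $(H_j)$ of Proposition \ref{Blf}. We show that the $H_j$ are eventually nested and that their union is $G$.

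\begin{lemma}\label{commutator}
Let $S$ be a $2'$-subgroup of $B$ with $[U,S]<U$. Then $[U,S]=\bigcup_jO_2(P_J(H_j))$ for some nonempty $J\subseteq\Delta$.
\end{lemma}

\begin{proof}
The group $[U,S]$ is the intersection of $U$ with the subgroup generated by the elements of odd order of $US$. So we may assume that $S\le\wh T$. Let $J$ be the set of $\beta\in\Delta$ such that $S$ centralizes $\wh V_\beta$. Then $S$ centralizes $\wh X_\beta$ for $\beta\in J$, and $[\wh X_\beta,S]=\wh X_\beta$ for $\beta\notin J$. Now use Lemma \ref{facts} (iii).
\end{proof}

\begin{lemma}\label{minimal}
Take $M=B$, and let $\beta\in\Delta$. Then $\wh Q_\beta$ is critical, and $N_G(\wh Q_\beta)$ is locally finite and contains $P_\beta(H_j)$ for all large $j$.
\end{lemma}

\begin{proof}
Choose $j$ with $\wh Q_\beta\le\cl(Q_\beta(H_j))$. Since $P_\beta(H_j)\not\le B$, the group $Q_\beta(H_j)$ is loose. By Proposition \ref{exist} and Lemma \ref{infinite}, it lies in a critical subgroup $D=\cl(D_0)$ with $D_0$ extremal. So $\wh Q_\beta\le D$. Let $S$, $X$ and $\ov M$ be as in Proposition \ref{main}. Then $D=[U,S]<U$, and Lemma \ref{commutator} gives $D=\wh Q_\beta$.

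Since $B/U$ is abelian, $U/D\times SD/D$ is normal in $\ov M$. Hence $SD/D$ is normal in $\ov M$, and $[SD/D,\ov M]\le SD/D\cap U/D=1$. So $\ov M\le C_X(S)$. If $C_X(S)\ne X$, then its involutions commute by Lemma \ref{SE} (iii) and (iv), contrary to Proposition \ref{main}. So $X=C_X(S)$, and $N_G(D)$ is locally finite.

For large $j$, we have $D_0\le Q_\beta(H_j)=D\cap H_j$. Then Lemma \ref{normalize} shows that $P_\beta(H_j)\setminus B$, and hence $P_\beta(H_j)$, normalizes $D$.
\end{proof}

\begin{lemma}\label{nested}
If $i$ is large and $k\ge i$, then $H_i\le H_k$.
\end{lemma}

\begin{proof}
It suffices to show that $L_\beta(H_i)\le L_\beta(H_k)$ for each $\beta\in\Delta$. Take $M=B$. By Lemmas \ref{minimal} and \ref{parabolic}, the groups $P_\beta(H_i)$ and $P_\beta(H_k)$ lie in a parabolic subgroup $P$ of some member of $\HH$, where $O_2(P)=P\cap\wh Q_\beta$ and $L:=O^{2'}(P/O_2(P))$ has Lie rank $1$.

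By Lemmas \ref{facts} (iv) and \ref{embedding}, the group $C_{T_i}(X_\beta(H_i))$ centralizes $L_\beta(H_i)$ and $L_\beta(H_k)$, and it has no nontrivial fixed point on $\wh Q_\beta$. So $\gen{L_\beta(H_i),L_\beta(H_k)}$ meets $O_2(P)$ trivially, and we regard it as a subgroup of $L$.

The image $X^+$ of $U\cap P$ is a Sylow $2$-subgroup of $L$ containing $X_\beta(H_k)$. It permutes the other Sylow $2$-subgroups regularly, and $C_{X^+}(T_i)=1$. So $T_i$ normalizes just one further Sylow $2$-subgroup $X^-$. As distinct Sylow $2$-subgroups of $L$ meet trivially, $X^-$ contains $X_{-\beta}(H_i)$ and $X_{-\beta}(H_k)$.

Either all or none of $L$, $L_\beta(H_i)$, $L_\beta(H_k)$ are Suzuki groups. Let $a\in X_\beta(H_i)$ be an involution, and apply Lemma \ref{facts} (vi) in these three groups. By uniqueness in $L$, we obtain the same involution $a'$ each time. Therefore $L_\beta(H_i)=\gen{X_\beta(H_i),a'}\le L_\beta(H_k)$.
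\end{proof}

Omitting finitely many terms, we may assume that the $H_j$ are nested. Set $G_0:=\bigcup_jH_j$.

\begin{proposition}\label{final}
$G=G_0$.
\end{proposition}

\begin{proof}
Take $M=G_0$. Assume that there is a critical subgroup $D$. By Proposition \ref{main} (ii) and Lemma \ref{commutator}, we may assume after conjugation in $M$ that $D=\bigcup_jO_2(P_J(H_j))$ with $J\ne\emptyset$. For $\beta\in J$, the nested groups $L_\beta(H_j)$ normalize $D$ and meet it trivially. So $N_M(D)/D$ has noncommuting involutions. This contradicts Proposition \ref{main} (i).

If $G_0\ne G$, then $G_0$ is therefore strongly embedded in $G$ by Proposition \ref{exist}. By Lemma \ref{SE} (iv), the involutions of $G_0$ commute, which is absurd.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Let $P_0$ and $U$ be as in Section \ref{secU}. If the involutions of $U$ commute, then (ii) holds by Propositions \ref{U} and \ref{rankone}. Otherwise, Lemma \ref{dense} allows us to enlarge $P_0$ inside $U$ so that it contains two noncommuting involutions.

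Each countable subset of $G$ lies in a countable subgroup $G_1\ge P_0$ satisfying Hypothesis \ref{hyp}. To obtain $G_1$, start with a countable subgroup of infinite $2$-rank containing $P_0$ and the given set. Then adjoin a simple overgroup for each finite subgroup occurring in \eqref{L}, and repeat this countably often. The subgroup $P_0$ keeps its defining property in $G_1$. By Proposition \ref{final}, $G_1$ is the union of an ascending sequence of members of $\HH$.

Thus each finite subset of $G$ lies in a member of $\HH$. So $G$ is simple and linear, and Lemma \ref{linear} (iv) applies. The Lie rank of $G$ is at least $2$, since $P_0$ has noncommuting involutions. Hence (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G$ be a periodic group of infinite $2$-rank saturated with $\mathfrak X$. Then $G$ satisfies \eqref{L} for large $r$. By Theorem \ref{A}, we may assume that $B=N_G(U)$ is strongly embedded in $G$.

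Let $H\le G$ be isomorphic to a member of $\mathfrak X$. Then $H$ has an involution, and we may assume that it lies in $B$ by Lemma \ref{SE} (i). As the $2$-elements of $B$ lie in $U$, we have $H\not\le B$. So $H\cap B$ is strongly embedded in $H$. By Bender's theorem \cite{Be}, $H$ is one of $L_2(2^k)$, $U_3(2^k)$ and $Sz(2^k)$.

Thus $G$ is saturated with finite simple groups of Lie type of Lie rank $1$. By the theorem of A.~A.~Shlepkin \cite{Sh1}, such a periodic group is a simple group of Lie type of Lie rank $1$ over a locally finite field. Since $G$ has infinite $2$-rank, this field is infinite and has characteristic $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $G$ has infinite $2$-rank and that some finite group $F$ does not embed in $G$. The group $F$ embeds in all alternating groups of large degree and in all simple classical groups of large Lie rank. By the classification of finite simple groups, $G$ is therefore saturated with a set $\mathfrak X$ as in Theorem \ref{B}, and that theorem applies.
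\end{proof}

\end{document}
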